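# A short proof of all-time regularity for the α-Gauss curvature flow with a flat side

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kim, Lee and Rhee that, for ½ < α ≤ 1, the free boundary of a convex surface with a flat side moving with speed $K^\alpha$ stays smooth until the flat side disappears. We also obtain the regularity of the pressure up to the free boundary. The proof rests on two observations. First, a power of the radial second derivative of the support function is a subsolution of the linearized flow. Second, adding two dummy variables turns the free boundary into an interior set, where the ordinary Evans–Krylov iteration applies.

## 1. Introduction

Fix $\frac12<\alpha\le1$ and put
$$\sigma=2-\frac1\alpha,\qquad \beta=1+\frac1\sigma=\frac{3\alpha-1}{2\alpha-1},\qquad q=\frac2\sigma\ge 2,\qquad N=1+2\alpha .$$
Let $\Omega_0\subset\mathbb R^3$ be a convex body. Let $\Sigma_t=\partial\Omega_t$, $0\le t<T_*$, be the viscosity solution of the flow with inward speed $K^\alpha$, up to its extinction time.

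For the main theorem, suppose that $\Omega_0\subset\{y_3\ge0\}$ and that the *flat side* $F_t=\Omega_t\cap\{y_3=0\}$ has positive area at $t=0$. Let $\Gamma_t$ be its boundary curve, and let $T_0$ be the supremum of the times at which it has positive area. It is known that $T_0>0$ [H, A2]. Write the lower part of $\Sigma_t$ as $y_3=f(y,t)$, and let $g=(\beta f)^{1/\beta}$ be the *pressure*.

We write $A\approx B$ if $cB\le A\le CB$ for positive constants $c,C$, both for numbers and for quadratic forms. Let $\nu,\tau$ be the unit normal and tangent to the level curves of $g$. Our hypothesis is:

**(H)** At $t=0$, in the part of $\{g>0\}$ near $\Gamma_0$, the function $g$ is $C^2$ and
$$|Dg|\approx1,\qquad \begin{pmatrix} g\,g_{\nu\nu}+\sigma^{-1}|Dg|^2&\sqrt g\,g_{\nu\tau}\\ \sqrt g\,g_{\nu\tau}& g_{\tau\tau}\end{pmatrix}\approx I .$$

The hypotheses of [KLR] are that $g$ is $C^{2+\gamma}$ up to $\Gamma_0$, with $|Dg|\approx1$ and $g_{\tau\tau}\approx1$ on $\Gamma_0$. They imply (H), because $gg_{\nu\nu}$ and $\sqrt g\,g_{\nu\tau}$ then vanish on $\Gamma_0$. This holds whether $C^{2+\gamma}$ is the ordinary class or the weighted class of [DH].

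**Theorem A.** *Assume (H). The following hold for $0<t<T_0$.*

1. *$\Gamma_t$ is a smooth curve of positive curvature. It depends smoothly on $t$ and moves with positive speed.*
2. *Near $\Gamma_t$, the graph of $g$ has a nondegenerate parametrization*
$$y=Y(\theta,t)+zY_1(z,\theta,t),\qquad g=z\,G(z,\theta,t),\qquad z\ge0 .$$
*Here $Y$ is smooth and $G>0$. The functions $Y_1,G$ are smooth for $z>0$, and agree to every order at $z=0$ with smooth functions of $(z,z^q,\theta,t)$, in the sense made precise in §6.*
3. *If $q$ is an integer, then $g$ is $C^\infty$ in $(y,t)$ up to the interface. Otherwise $g$ is $C^{1+q}$ up to the interface, and $g(\cdot,t)$ is not $C^\infty$ up to any point of $\Gamma_t$. In both cases $|Dg|>0$ and $g_{\tau\tau}>0$ on $\Gamma_t$.*

This is the Long Time Regularity theorem of [KLR], with one necessary correction. That paper states that $g$ is smooth up to the interface for every α. Read as "$C^\infty$ in $y$", this is false when $q\notin\mathbb N$, as was remarked in [HWZ2] and as we prove. Part 2 is the form of smoothness that holds for every α.

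The first step of the proof also gives the other main result of [KLR].

**Theorem B.** *Let $\Omega_0$ be any convex body and $T<T_*$. For $0<t\le T$, the surface $\Sigma_t$ is $C^{1,1}$, with principal curvatures at most $Ct^{-1/\alpha}$. It is smooth with positive curvature at every point lying in the interior of $\Omega_0$.*

### Previous proofs

For α = 1, the $C^{1,1}$ estimate is due to Andrews [A1], short-time regularity of the interface to Daskalopoulos and Hamilton [DH], and all-time regularity to Daskalopoulos and Lee [DL]. Kim, Lee and Rhee [KLR] extended the method of [DL] to ½ < α ≤ 1. That method needs a degenerate short-time existence theorem, several long maximum-principle computations for the non-concave pressure equation, and a degenerate Krylov–Safonov theory. Chau and Weinkove [CW] give another approach to short-time existence.

The best result known to us is due to Huang, Wang and Zhou [HWZ1, HWZ2]. It covers all dimensions $n$ and all $\alpha>1/n$; we treat only the range of [KLR]. They start from short-time existence and the Daskalopoulos–Savin regularity theory, and estimate the Legendre transform $u$ of $f$ by an auxiliary function with a variable exponent. They then prove continuity of the second derivatives of $u/|x|$ in adapted polar coordinates, and improve it to Hölder continuity by weighted $W^{2,p}$ theory. Their second paper returns to $g$ through a hodograph transform and the degenerate Krylov–Safonov estimate.

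### What is new

From [HWZ1] we take the Legendre transform, the function $u/|x|$, and the idea of estimating $x^ix^ju_{ij}$. The simplifications are these.

* The function $(x^ix^ju_{ij})^{1/(1+\sigma)}$ is a subsolution of the linearized equation, up to a harmless error, by one use of Cauchy–Schwarz (Lemma 2). This works on smooth approximations, so no short-time theory or continuation argument is needed.
* A lift to four space variables gives Hölder continuity of second derivatives directly from the classical weak Harnack inequality (§5). No degenerate Harnack inequality or weighted Sobolev theory is needed.
* The regularity of $g$ is read off from an ordinary differential equation and an explicit formula (§6).

The proof assumes nothing but convexity away from $\Gamma_0$.

### Results we quote

Let $S(\xi,t)$ be the support function of $\Omega_t$, homogeneous of degree one in $\xi\in\mathbb R^3$. Put $v=-S_t$.

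**(F1) Existence** [T, C1, A2]. Smooth bodies of positive curvature stay so until extinction. The viscosity solution is continuous in $t$ and obeys the comparison principle. It is the limit, uniformly on $[0,T]$ for $T<T_*$, of the smooth flows of any such bodies converging to $\Omega_0$.

**(F2) Differential Harnack inequality** [C2]. For these smooth flows, $t^{2\alpha/N}v(\xi,t)$ is nondecreasing in $t$.

**(F3) Uniformly parabolic theory** [L]. We use the interior Evans–Krylov and Schauder estimates, and the following Krylov–Safonov weak Harnack inequality. Put $\mathcal C_\rho=B_\rho\times(\bar t-\rho^2,\bar t\,]$ with $\rho\le1$, and let $\mathcal C^-_\rho$ be its translate backward in time by $4\rho^2$. Suppose that $h\ge0$ is smooth and
$$-h_t+A^{ij}h_{ij}+B^ih_i\le C_0\quad\text{a.e. in }\mathcal C_{4\rho},$$
with measurable coefficients, $A\approx I$ and $B$ bounded. Then, for constants $\kappa\in(0,1)$ and $C$ depending only on the dimension and the coefficient bounds,
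$$\Big(\frac1{|\mathcal C_\rho^-|}\int_{\mathcal C_\rho^-}h^\kappa\Big)^{1/\kappa}\le C\big(\inf_{\mathcal C_\rho}h+C_0\rho^2\big).$$

**(F4) A linear Schauder estimate** [DH]; see also [HWZ2, §2]. On $\{z\ge0\}$, let $C_s^\gamma$, $0<\gamma<1$, be the Hölder space for the distance $|\sqrt z-\sqrt{z'}|+|\theta-\theta'|+|t-t'|^{1/2}$. Let $C_s^{2+\gamma}$ consist of those $h$ for which $h,h_t,h_z,h_\theta,zh_{zz},\sqrt z\,h_{z\theta},h_{\theta\theta}\in C_s^\gamma$. Suppose $h\in C_s^{2+\gamma}$ solves
$$h_t=A_{11}zh_{zz}+2A_{12}\sqrt z\,h_{z\theta}+A_{22}h_{\theta\theta}+B_1h_z+B_2h_\theta+R$$
in a box at $z=0$, where the coefficients are bounded in $C_s^\gamma$, $A\approx I$, and $B_1\ge c>0$ on $z=0$. Then on a smaller box $\|h\|_{C_s^{2+\gamma}}\le C(\sup|h|+\|R\|_{C_s^\gamma})$.

We use (F4) only for the final bootstrap, after all the nonlinear estimates.

## 2. Two computations

In this section the flow is smooth with positive curvature. For a unit vector ω, restrict $S$ to a plane: $u(x,t)=S(\omega+x,t)$ for $x\in\omega^\perp\cong\mathbb R^2$. In each such *chart*, with $v=-u_t>0$, the flow reads
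$$\log v+\alpha\log\det D^2u=\psi(x):=-\tfrac{4\alpha-1}2\log(1+|x|^2).\tag{1}$$
Its linearization is
$$L=-v^{-1}\partial_t+\alpha u^{ij}\partial_{ij},\qquad (u^{ij})=(D^2u)^{-1}.$$
Note that $Lh\le0$ at a maximum of $h$ that is not on the parabolic boundary. Differentiating (1) in $t$ and in a constant direction $e$ gives
$$Lv=0,\qquad Lu_e=\psi_e,\qquad Lu_{ee}=(v_e/v)^2+\alpha u^{ac}u^{bd}u_{abe}u_{cde}+\psi_{ee}.\tag{2}$$
Also $Lu=N$ and $L(tv)=-1$. These formulas hold in any linear coordinates.

The first computation is Pogorelov's.

**Lemma 1.** *Suppose $\eta\,u_{11}e^{u_1^2/2}$ has a positive maximum off the parabolic boundary. At that point $Z=\eta u_{11}$ satisfies*
$$\alpha Z^2+(L\eta+\eta u_1\psi_1)Z+\eta^2\psi_{11}\le\alpha\eta_1^2-\eta^2(v_1/v)^2 .$$

*Proof.* Choose the second coordinate direction so that $u_{12}=0$ at the point. By (2),
$$L\log u_{11}\ge\frac{(v_1/v)^2+\psi_{11}}{u_{11}}+\frac\alpha{u_{22}}\Big(\frac{u_{112}}{u_{11}}\Big)^2,\qquad L\frac{u_1^2}2=u_1\psi_1+\alpha u_{11}.$$
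Also
$$L\log\eta=\frac{L\eta}\eta-\frac\alpha{u_{11}}\Big(\frac{\eta_1}\eta\Big)^2-\frac\alpha{u_{22}}\Big(\frac{\eta_2}\eta\Big)^2 .$$
The three left sides have nonpositive sum. At the maximum $\eta_2/\eta=-u_{112}/u_{11}$, so the terms containing $u_{22}$ cancel. Multiply by $\eta^2u_{11}$. ∎

**Lemma 2.** *Let $Q=x^ix^ju_{ij}$ and $V=Q^{1/(1+\sigma)}$. Then $LV\ge-C(\alpha)\,|x|^2V^{-\sigma}$ for $x\neq0$.*

*Proof.* Put $k=1+\sigma$, $m=x\cdot Dv/v$, $T_{ab}=x^ju_{jab}$ and $B=T+2D^2u$. Then
$$Q_a=B_{ab}x^b,\qquad Q_{ab}=x^ix^ju_{ijab}+4T_{ab}+2u_{ab}.$$
Choose linear coordinates in which $D^2u=I$ and $x=(\sqrt Q,0)$ at the given point. By (2),
$$m+\alpha(B_{11}+B_{22})=4\alpha+x\cdot D\psi$$
and
$$LQ=m^2+\alpha\big(|T|^2+4\operatorname{tr}T+4\big)+D^2\psi(x,x)=m^2+\alpha|B|^2-4\alpha+D^2\psi(x,x).$$
Since $Q_1^2+Q_2^2=Q(B_{11}^2+B_{12}^2)$, we get
$$\begin{aligned}kV^\sigma LV&=LQ-\alpha\big(1-\tfrac1k\big)(B_{11}^2+B_{12}^2)\\&\ge m^2+\tfrac\alpha kB_{11}^2+\alpha B_{22}^2-4\alpha+D^2\psi(x,x).\end{aligned}$$
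The exponent $k$ is exactly the one for which $1+\alpha k+\alpha=4\alpha$. Hence, by Cauchy–Schwarz,
$$m^2+\tfrac\alpha kB_{11}^2+\alpha B_{22}^2\ge\frac{(m+\alpha B_{11}+\alpha B_{22})^2}{4\alpha}\ge4\alpha+2x\cdot D\psi .$$
Finally, $2x\cdot D\psi+D^2\psi(x,x)\ge-C|x|^2$ in the original coordinates. ∎

## 3. Proof of Theorem B

Approximate $S_0=S(\cdot,0)$ by
$$S_0^\varepsilon(\xi)=\int_{SO(3)}S_0(R\xi)\,\phi_\varepsilon(R)\,dR+\varepsilon|\xi|,$$
where $\phi_\varepsilon$ is a standard mollifier at scale ε. Let $S^\varepsilon$ be the resulting smooth flows. Fix $T<T'<T_*$. Constants will not depend on ε.

By (F2), $S^\varepsilon$ is a concave function of $t^{1/N}$. Comparing its derivative with the chords on either side gives
$$S^\varepsilon(\xi,0)-S^\varepsilon(\xi,t)\le Nt\,v^\varepsilon(\xi,t)\le C\big(S^\varepsilon(\xi,t)-S^\varepsilon(\xi,T')\big),\qquad t\le T.\tag{3}$$
In particular $tv^\varepsilon\le C|\xi|$. We claim that for every unit vector $e\in\mathbb R^3$,
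$$t\,v^\varepsilon S^\varepsilon_{ee}\le C\qquad(\xi\ne0,\ t\le T).\tag{4}$$

Drop the index ε. The function $tvS_{ee}\exp(S_e^2/2)$ is homogeneous of degree zero, so it attains a positive maximum at some $(\xi,t)$ with $t>0$. Since $D^2S(\xi)\xi=0$, the vector ξ is not parallel to $e$. So there is a chart with $\omega\perp e$ that meets the ray through ξ.

In this chart apply Lemma 1, with first direction $e$ and $\eta=tv$. The right side is $(\alpha-1)t^2v_1^2\le0$. On the left, $L\eta=-1$ and $u_1$ is bounded. The terms $\eta\psi_1$ and $\eta^2\psi_{11}$ are bounded too, because $\eta\le C|\xi|$, $|D\psi|\le C/|\xi|$ and $|D^2\psi|\le C/|\xi|^2$. Thus $Z\le C$ at the maximum, which proves (4).

On the unit sphere, (4) says that $tK^\alpha R\le C$, where $R$ is the larger principal radius. The larger principal curvature is therefore
$$KR=K^{1-\alpha}\cdot K^\alpha R\le Ct^{-1/\alpha}.$$
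So $S^\varepsilon-ct^{1/\alpha}|\xi|$ is convex, and this passes to the limit. Hence $\Omega_t$ is the sum of a convex set and a ball of radius $ct^{1/\alpha}$, which is the $C^{1,1}$ bound.

Now suppose $S(\xi,t)<S(\xi,0)$. By (3), $v^\varepsilon\approx1$ near $(\xi,t)$ for small ε. By (4) and (1), $D^2u^\varepsilon\approx I$ there. The equation $u_t=-e^\psi(\det D^2u)^{-\alpha}$ is then concave and uniformly parabolic. By (F3),
$$S^\varepsilon\to S\ \text{ locally smoothly, with positive principal radii, on }\{S(\xi,t)<S(\xi,0)\}.\tag{5}$$
This set contains every normal at a point of $\Sigma_t$ interior to $\Omega_0$. ∎

## 4. Sharp bounds near the flat side

From now on assume (H). Fix $T<T'<T_0$, and put the origin at the centre of a disc of radius $\rho_0>0$ contained in $F_{T'}$. Use the chart $u(x,t)=S((x,-1),t)$, so that $u$ is the Legendre transform of $f$. Write $r=|x|$ and $u_0=u(\cdot,0)$. Then
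$$\rho_0r\le u\le u_0\le Cr\qquad(t\le T').$$

At $t=0$, the point $x=Df=g^{1/\sigma}Dg$ has direction ν, and $g\approx r^\sigma$. In the frame $(\nu,\tau)$, hypothesis (H) says
$$D^2f\approx\operatorname{diag}(g^{\beta-2},g^{\beta-1})\approx\operatorname{diag}(r^{1-\sigma},r).$$
Since $D^2u_0=(D^2f)^{-1}$, there is $r_0\in(0,1)$ such that $u_0$ is $C^2$ on $0<r\le2r_0$ and, in the polar frame $(e_r,e_\theta)$,
$$D^2u_0\approx\operatorname{diag}(r^{\sigma-1},r^{-1}),\qquad\det D^2u_0\approx r^{-1/\alpha}.\tag{6}$$

**Proposition 3.** *For $0<r\le r_0$ and $0<t\le T$, the function $u$ is smooth and*
$$cr\le -u_t\le\frac{Cr}t,\qquad|D^2u|\le\frac C{tr},\qquad u_{rr}\le Cr^{\sigma-1}.$$

*Proof.* **Step 1: the first two estimates.** If $S_0$ is $C^2$ near a direction, then $\Omega_0$ lies in a ball that touches it at the point with that normal. The radius can be chosen locally uniformly. Comparison with these shrinking balls gives $u\le u_0-c(r)t$ with $c(r)>0$, for $0<r\le r_0$. So (5) applies, $u$ is smooth there for $t>0$, and (3) and (4) hold for $u$.

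For small $c\in(0,1/T)$, the function $u-(1-ct)u_0$ is nonpositive on $\{t=0\}$, $\{r=0\}$ and $\{r=r_0\}$. At a positive maximum elsewhere we would have $v\le cu_0$ and $D^2u\le D^2u_0$. By (1) and (6), this would give
$$cu_0\ge v\ge e^\psi(\det D^2u_0)^{-\alpha}\ge c'r,$$
which is impossible for small $c$. Thus $u_0-u\ge ct\rho_0r$.

Now (3) gives $ctr\le tv\le Cr$, and (4) gives $|D^2u|\le C/(tr)$.

**Step 2: $|D^2u^\varepsilon|\le C$ on $\{r=r_0\}\times[0,T]$ for small ε.** Away from $t=0$, this follows from (5).

Near $t=0$, let $D$ be the closed disc of radius $r_0/2$ about a point $x_0$ of the circle. By (6), there is an affine function ℓ with $\ell>u_0$ at $x_0$ and $\ell<u_0$ on $\partial D$. For some $t_1>0$ and all small ε, the function $\eta=\ell-u^\varepsilon$ is then negative on $\partial D\times[0,t_1]$, and at least a fixed positive constant near $x_0$.

Consider the maximum of $\eta u^\varepsilon_{11}\exp((u_1^\varepsilon)^2/2)$ on $D\times[0,t_1]$, for any unit first direction. If it occurs at $t=0$, it is bounded because $u_0^\varepsilon\to u_0$ in $C^2(D)$. Otherwise it is bounded by Lemma 1, because $L\eta=-N$ and $\eta,\eta_1$ are bounded. Finitely many such neighbourhoods cover the circle.

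**Step 3: the radial estimate.** Let $V^\varepsilon$ be the function of Lemma 2 for $u^\varepsilon$. For $\delta>0$ put
$$W=u^\varepsilon+\delta+(N+1)\,t\,v^\varepsilon,\qquad\text{so that}\qquad LW=-1 .$$
For ε small in terms of δ, we have $W\ge\rho_0r+\delta/2$ on $\{r\le r_0\}\times[0,T]$.

Initially $|D^2u_0^\varepsilon|\le C/r$ on $r\le r_0$. For $r\ge C\varepsilon$ this is inherited from (6). For smaller $r$ it follows from the bound $C/\varepsilon$ for a mollified Lipschitz function. Also $u_0^\varepsilon\to u_0$ in $C^2$ locally away from $0$. Together these facts show that $x^ix^j(u_0^\varepsilon)_{ij}$ converges uniformly. By (6), $V^\varepsilon(\cdot,0)\le Cr+o(1)$.

With Step 2, we obtain $V^\varepsilon\le MW$ on the parabolic boundary, for a large $M\ge1/\rho_0$ independent of δ and of small ε.

At a positive maximum of $V^\varepsilon-MW$ elsewhere, we would have $V^\varepsilon\ge r>0$. Lemma 2 would give
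$$0\ge L(V^\varepsilon-MW)\ge-Cr^{2-\sigma}+M,$$
which is false for large $M$. So $V^\varepsilon\le MW$ throughout.

Let $\varepsilon\to0$ and then $\delta\to0$. By Step 1,
$$(r^2u_{rr})^{1/(1+\sigma)}\le M\big(u+(N+1)tv\big)\le Cr.\qquad∎$$

## 5. Hölder continuity of the second derivatives

Fix $t_0\in(0,T)$ and work on $t_0\le t\le T$. Constants may now depend on $t_0$. In polar coordinates, write
$$u=r\,\zeta(z,\theta,t),\qquad z=r^\sigma .$$
The entries of $D^2u$ in the polar frame are given by
$$\begin{aligned}a&:=z\zeta_{zz}+\beta\zeta_z=\sigma^{-2}r^{1-\sigma}D^2u(e_r,e_r),\\ b&:=\zeta_{\theta\theta}+\zeta+\sigma z\zeta_z=r\,D^2u(e_\theta,e_\theta),\\ p&:=\sqrt z\,\zeta_{z\theta}=\sigma^{-1}r^{1-\sigma/2}D^2u(e_r,e_\theta).\end{aligned}$$
With $\Phi=ab-p^2$, equation (1) becomes
$$\log(-\zeta_t)+\alpha\log\Phi=\Psi(z):=-2\alpha\log\sigma-\tfrac{4\alpha-1}2\log(1+z^q).\tag{7}$$
Proposition 3 gives $-\zeta_t\approx1$ and $0<a,b\le C$. Then (7) gives
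$$\Phi\approx a\approx b\approx1,\qquad|p|\le C.\tag{8}$$

We have $(z^\beta\zeta_z)_z=z^{\beta-1}a$. Also $\sigma z^\beta\zeta_z=ru_r-u\to0$ as $r\to0$, since $u$ is Lipschitz. Therefore
$$\zeta_z(z,\theta,t)=\int_0^1\lambda^{\beta-1}a(\lambda z,\theta,t)\,d\lambda\approx1 .\tag{9}$$
The functions ζ and $\zeta_\theta$ are bounded because $u$ is Lipschitz. By (8) and (9), so are $z\zeta_{zz}$ and $\zeta_{\theta\theta}$.

**Proposition 4.** *For some $\gamma\in(0,1)$, we have $\zeta\in C_s^{2+\gamma}$ locally up to $z=0$, for $t_0<t<T$.*

The idea is as follows. In the variable $2\sqrt z$, the operator $z\partial_z^2+\beta\partial_z$ is the radial Laplacian in dimension $2\beta$. When $2\beta$ is an integer, the principal part of Φ is the log-concave operator $U_{\theta\theta}\Delta U-|\nabla U_\theta|^2$ of Donaldson [D], and $z=0$ is an interior set. For general β we use three dimensions, and put the remainder into a measurable coefficient that is constant in the direction of differentiation.

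*Proof.* **Step 1: the lift.** For $w\in\mathbb R^3$ put
$$U(w,\theta,t)=\zeta(|w|^2/4,\theta,t).$$
This function is smooth off the axis $\{w=0\}$. All suprema and infima of its derivatives are taken off the axis.

The matrix $D_w^2U$ has the eigenvalue $\zeta_z/2+z\zeta_{zz}$ in the direction $w$, and the double eigenvalue $\zeta_z/2$ on $w^\perp$. Put $\mu=2\beta-3>0$ and $P=\nabla_wU_\theta$, and let $\lambda_{\rm mid}$ denote the middle eigenvalue. Then
$$a=\Delta_wU+\mu\,\lambda_{\rm mid}(D^2_wU),\qquad b=U_{\theta\theta}+U+\tfrac\sigma2\,w\cdot\nabla_wU,\qquad p^2=|P|^2.\tag{10}$$
Both $U_t$ and the Hessian $D^2U$ in $(w,\theta)\in\mathbb R^4$ are bounded. By interpolation, $U$ and $DU$ oscillate by at most $C\rho$ on any cylinder $\mathcal C_{4\rho}$ in the domain.

**Step 2: second derivatives are subsolutions.** Let $e\in\mathbb R^4$ be a unit vector. Rotate the $w$-coordinates so that $e$ lies in the $(w_1,\theta)$-plane. Define, almost everywhere,
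$$n=\frac{(0,-w_3,w_2)}{\sqrt{w_2^2+w_3^2}},\qquad\mathcal D=\Delta_w+\mu\,n^in^j\partial_{w_i}\partial_{w_j}.$$
Since $n\perp w$, we have $a=\mathcal DU$. Since $n$ does not depend on $w_1$ or θ, **the operator $\mathcal D$ commutes with $\partial_e$.** Put
$$\mathcal Lh=\frac{h_t}{U_t}+\frac\alpha\Phi\Big(b\,\mathcal Dh-2P\cdot\nabla_wh_\theta+a\,h_{\theta\theta}+\tfrac\sigma2\,a\,w\cdot\nabla_wh\Big).$$
By (8), this operator is uniformly parabolic with bounded measurable coefficients.

The function $\log(ab-|P|^2)=\log b+\log(a-|P|^2/b)$ is concave in $(a,b,P)$, and $\log(-U_t)$ is concave in $U_t$. Also Ψ is $C^2$ in $w$. Differentiating (7) twice along $e$ therefore gives, almost everywhere,
$$\mathcal LU_{ee}\ge\Psi_{ee}-\frac{\alpha a}\Phi\big(U_{ee}+\sigma e^1U_{w_1e}\big)\ge-C,$$
where $e^1$ is the $w_1$-component of $e$. Differentiating once in $t$ gives $\mathcal LU_t=-\alpha aU_t/\Phi$, which is bounded.

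Let φ be one of $U_{ee}$, $U_t$, $-U_t$, and let $h=\sup_{\mathcal C_{4\rho}}\varphi-\varphi$. We claim that
$$\Big(\frac1{|\mathcal C_\rho^-|}\int_{\mathcal C_\rho^-}h^\kappa\Big)^{1/\kappa}\le C\big(\inf_{\mathcal C_\rho}h+\rho^2\big),\tag{11}$$
even if the cylinder meets the axis.

Indeed, $\mathcal Dz^{1-\beta}=0$ and $w\cdot\nabla_wz^{1-\beta}<0$, so $\mathcal Lz^{1-\beta}\le0$. Take a smooth, concave, nondecreasing function χ that is the identity on $[0,1+\sup h]$ and is eventually constant. Since $z^{1-\beta}\to\infty$ at the axis, the function $\chi(h+\delta z^{1-\beta})$ is constant near the axis, and hence smooth in the whole cylinder. It satisfies $\mathcal L\,\chi(h+\delta z^{1-\beta})\le C$ almost everywhere. Apply (F3) and let $\delta\to0$ to get (11).

**Step 3: one-sided increments control all increments.** Take $X,X'\in\mathcal C_{4\rho}$ off the axis. Primes denote values at $X'$, and bars denote averages of the values at $X$ and $X'$. Put
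$$H=D^2U(X')-D^2U(X),\qquad \Lambda=\max(\lambda_{\max}(H),0).$$
By (10) and monotonicity of eigenvalues, $a'-a\le\operatorname{tr}H_{ww}+\mu\Lambda$. Hence
$$\Phi'-\Phi=\bar b(a'-a)+\bar a(b'-b)-2\bar P\cdot(P'-P)\le\operatorname{tr}(\bar AH)+C(\Lambda+\rho),$$
where
$$A=\begin{pmatrix}bI_3&-P\\-P^{T}&a\end{pmatrix}\approx I_4 .$$
Since $\Lambda I-H\ge0$, we have $\operatorname{tr}(\bar AH)\le C\Lambda-c|\Lambda I-H|$. By (7), $|\Phi'-\Phi|\le C(|U_t'-U_t|+\rho)$. Therefore
$$|H|\le C_1\big(\Lambda+|U_t'-U_t|+\rho\big).$$

Choose finitely many unit vectors $e_j$ such that every symmetric matrix $H$ satisfies $\lambda_{\max}(H)\le\max_jH(e_j,e_j)+|H|/(2C_1)$. List the functions $U_{e_je_j},U_t,-U_t$ as $\varphi_1,\dots,\varphi_J$. We have shown that
$$\max_j|\varphi_j(X')-\varphi_j(X)|\le C\Big(\max_j\big(\varphi_j(X')-\varphi_j(X)\big)+\rho\Big).\tag{12}$$

**Step 4: the Evans–Krylov iteration.** Put $\Theta(\rho)=\sum_j\operatorname{osc}_{\mathcal C_\rho}\varphi_j$ and $h_j=\sup_{\mathcal C_{4\rho}}\varphi_j-\varphi_j$. Taking the supremum over $X'$ in (12) gives
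$$\Theta(4\rho)\le C\Big(\sum_jh_j(X)+\rho\Big)\qquad\text{for all }X\in\mathcal C_{4\rho}\text{ off the axis}.$$
Raise this to the power κ, average over $\mathcal C_\rho^-$, and use (11):
$$\Theta(4\rho)\le C\Big(\sum_j\inf_{\mathcal C_\rho}h_j+\rho\Big)\le C\big(\Theta(4\rho)-\Theta(\rho)+\rho\big).$$
Thus $\Theta(\rho)\le(1-1/C)\,\Theta(4\rho)+\rho$, and iteration gives $\Theta(\rho)\le C\rho^\gamma$. By Step 3, $D^2U$ and $U_t$ are Hölder continuous across the axis.

At $w=(2\sqrt z,0,0)$ we have
$$\zeta_z=2U_{w_2w_2},\qquad z\zeta_{zz}=U_{w_1w_1}-U_{w_2w_2},\qquad\sqrt z\,\zeta_{z\theta}=U_{w_1\theta}.$$
Hence $\zeta\in C_s^{2+\gamma}$. ∎

## 6. Higher regularity and proof of Theorem A

All statements in this section are local near $z=0$, with $t_0<t<T$.

### Tangential derivatives

*Every derivative $\partial_\theta^i\partial_t^l\zeta$ lies in $C_s^{2+\gamma}$.*

This is the usual bootstrap. Write (7) as $\zeta_t=\mathcal G:=-e^\Psi(ab-p^2)^{-\alpha}$. A difference quotient $h$ of ζ in θ or $t$ is bounded in $C^\gamma_s$ and solves
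$$h_t=\mathcal G_a\,(zh_{zz}+\beta h_z)+\mathcal G_p\sqrt z\,h_{z\theta}+\mathcal G_b\,(h_{\theta\theta}+h+\sigma zh_z).$$
Here the derivatives of $\mathcal G$ are averaged along a segment between two values of $(a,b,p)$. The bounds (8) persist along this segment, by concavity of $\log(ab-p^2)$.

By Proposition 4, (F4) applies with $R=\mathcal G_bh$, uniformly in the step size. So $\zeta_\theta,\zeta_t\in C_s^{2+\gamma}$.

Suppose the claim holds up to order $j\ge1$. A derivative of order $j$ solves the linearized equation with a source that is a smooth function of $z^q$ and of tangential derivatives of $a,b,p$ of order less than $j$. Its difference quotients thus solve equations of the same type, with sources bounded in $C_s^\gamma$. Then (F4) gives the claim for order $j+1$.

In particular, $\zeta^0(\theta,t)=\zeta(0,\theta,t)$ is smooth, and all tangential derivatives of $\zeta_z$ are bounded.

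### Normal derivatives

Let $\mathcal O$ be the algebra of functions, smooth for $z>0$, whose derivatives $(z\partial_z)^k\partial_\theta^i\partial_t^l$ are all bounded. Put
$$\mathcal E_j=\{F(z,z^q,\theta,t)+z^jR:\ F\in C^\infty,\ R\in\mathcal O\},\qquad\mathcal E=\bigcap_{j\ge0}\mathcal E_j .$$
The class $\mathcal E$ is the one meant in Theorem A(2).

Each $\mathcal E_j$ is closed under $\partial_\theta$ and $\partial_t$, and under the averages $h\mapsto\int_0^1\lambda^{s}h(\lambda z,\theta,t)\,d\lambda$ for $s\ge0$. By the mean value formula, it is closed under composition with smooth functions of several variables. Moreover $\mathcal E_0=\mathcal O$ and $z\mathcal E_j\subset\mathcal E_{j+1}$.

Solving (7) for $a$, and integrating $\zeta_z$, gives
$$a=\frac{(-e^{\Psi}/\zeta_t)^{1/\alpha}+z\zeta_{z\theta}^2}{\zeta_{\theta\theta}+\zeta+\sigma z\zeta_z},\qquad\zeta=\zeta^0+z\int_0^1\zeta_z(\lambda z,\theta,t)\,d\lambda .\tag{13}$$
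The denominator and $-\zeta_t$ are bounded below. So $a$ is a smooth function of
$$z^q,\quad\zeta,\quad\zeta_t,\quad\zeta_{\theta\theta},\quad z\zeta_z,\quad z\zeta_{z\theta}^2 .$$
Since $z\partial_z\zeta_z=a-\beta\zeta_z$, induction on the number of factors $z\partial_z$ shows that $\zeta_z\in\mathcal O=\mathcal E_0$.

If $\zeta_z\in\mathcal E_j$, then by (13) all six listed quantities lie in $\mathcal E_{j+1}$. Hence $a\in\mathcal E_{j+1}$, and (9) gives $\zeta_z\in\mathcal E_{j+1}$. We conclude that
$$\zeta_z\in\mathcal E,\qquad\zeta\in\zeta^0+z\mathcal E.\tag{14}$$

Functions in $z^j\mathcal O$ are $C^{j-1}$ up to $z=0$. So $\mathcal E\subset C^\infty$ when $q$ is an integer. Otherwise, Taylor expansion of $F$ in its second argument gives $z\mathcal E\subset C^{1+q}$.

### The interface

The support function of the face $F_t$ is $\lim_{r\to0}u/r=\zeta^0(\theta,t)$, which is smooth. The radius of curvature of $\Gamma_t$ is $\zeta^0_{\theta\theta}+\zeta^0=b|_{z=0}\approx1$. Its inward speed is $-\zeta^0_t\approx1$. This proves part 1.

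### The pressure

By Legendre duality, $y=Du$ and $f=ru_r-u=\sigma z^\beta\zeta_z$. That is,
$$y=(\zeta+\sigma z\zeta_z)\,e_r+\zeta_\theta\,e_\theta,\qquad g=z\,\big((1+\sigma)\zeta_z\big)^{1/\beta}.$$
By (9) and (14), these have the form stated in part 2, with $Y=\zeta^0e_r+\zeta^0_\theta e_\theta$. Moreover
$$y_z=\sigma a\,e_r+\zeta_{z\theta}\,e_\theta,\qquad y_\theta=\sigma z\zeta_{z\theta}\,e_r+b\,e_\theta .$$
The Jacobian is $\sigma\Phi\approx1$ up to $z=0$. So $(z,\theta)\mapsto y$ is a diffeomorphism onto an outer collar of $\Gamma_t$. This proves part 2.

By the inverse function theorem, $g$ is $C^\infty$ in $(y,t)$ up to the interface when $q\in\mathbb N$, and $C^{1+q}$ otherwise. Since $\partial g/\partial z>0$ at $z=0$, we have $|Dg|>0$ on $\Gamma_t$. There $g_{\tau\tau}$ equals $|Dg|$ times the curvature of $\Gamma_t$, so it is positive.

Finally, let $q\notin\mathbb N$. In terms of $g$, equation (1) is
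$$\big(1+g^q|Dg|^2\big)^{\frac{4\alpha-1}2}=\frac{\big[g\det D^2g+\sigma^{-1}(g_1^2g_{22}-2g_1g_2g_{12}+g_2^2g_{11})\big]^\alpha}{g_t}.$$
From $f_t=-u_t$ and $|Df|=r$ we get $g_t=-\zeta_t|Dg|>0$. By (14), $\zeta_t$ is a $C^{1+q}$ function of $y$.

Suppose $g(\cdot,t)$ were $C^\infty$ up to $\Gamma_t$ near some point. Then the right side would be $C^{1+q}$ there, and so would $g^q$. This is impossible, because $g$ vanishes to exactly first order and $q\notin\mathbb N$. This proves part 3.

Since $0<t_0<T<T_0$ were arbitrary, Theorem A follows. ∎
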